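\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\veps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\topr}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}

\title{A Short Proof of the Stability Criterion\\ for the Exit Time of a L\'evy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_u$ be the first time a L\'evy process exceeds the level $u$.
Griffin and Maller characterised the convergence in probability of
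$\tau_u/u$ to a constant $1/c$, at small and at large levels. We give a
short proof of their theorem which treats the two limits together, by
observing the process at an independent exponential time. The
counterexamples required for $c=0$ and $c=\infty$ are found among the stable
processes and are checked by scaling. One of them shows that a single
implication in the original statement, for $c=0$ and large levels, is false.
Every other assertion of the theorem is proved.
\end{abstract}

\section{Introduction}\label{s1}

A random walk with mean step $c\in(0,\infty)$ needs about $u/c$ steps to
climb above a high level $u$. If the approximation is only required to hold
in probability, the mean need not exist, and the right condition is a weak
law of large numbers for the walk; see Kesten and Maller \cite{KM}. For a
L\'evy process the question can be asked at low levels too. The principal
result of Griffin and Maller \cite[Theorem 2.1]{GM} answers it in both
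regimes, in terms of the process, its supremum, its ladder exponent and its
characteristic triplet.

The purpose of this note is to prove that result more simply. At an
independent exponential time, the distribution of the supremum carries
nearly all the information needed. Its Laplace transform is a ratio of
ladder exponents, its tail is the Laplace transform of the passage time, and
lack of memory compares it directly with the distribution of the process.
The longest part of the original proof, the construction of counterexamples,
is replaced by two scaling relations.

Let $X=(X_t)_{t\ge0}$ be a real L\'evy process with $X_0=0$ and triplet
$(\gamma,\sigma^2,\Pi)$, so that $Ee^{\rmi\theta X_t}=e^{t\Psi(\theta)}$ with
\[
\Psi(\theta)=\rmi\theta\gamma-\frac{\sigma^2\theta^2}{2}
+\int_\R\left(e^{\rmi\theta y}-1-\rmi\theta y\mathbf 1_{\{|y|\le1\}}\right)\Pi(\rmd y).
\]
Put $\Xbar_t=\sup_{0\le s\le t}X_s$ and $\tau_u=\inf\{t\ge0:X_t>u\}$, where
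$\inf\emptyset=\infty$. Write $(T,H)$ for the ascending ladder time and
height process, which may be killed, and define its exponent by
$e^{-\kappa(a,b)}=E(e^{-aT_1-bH_1};T_1<\infty)$. The letter $\eta$ always
denotes an exponential variable of mean 1, independent of $X$.

We use two textbook facts from fluctuation theory. The first is the
Wiener--Hopf formula \cite[Chapter VI]{Bert}, \cite[Chapter 6]{Kyp},
\begin{equation}\label{WH}
E\exp\left(-b\Xbar_{\eta/a}\right)=\frac{\kappa(a,0)}{\kappa(a,b)},
\qquad a,b>0.
\end{equation}
It serves only to translate the one condition in which $\kappa$ occurs.
The second is Rogozin's test \cite[Sections 47 and 48]{Sato}:
\begin{equation}\label{Rog}
\begin{aligned}
\int_0^1P(X_t>0)\frac{\rmd t}{t}=\infty
&\quad\Longrightarrow\quad 0\text{ is regular for }(0,\infty),\\
\int_1^\infty P(X_t>0)\frac{\rmd t}{t}=\infty
&\quad\Longrightarrow\quad \limsup_{t\to\infty}X_t=\infty\text{ a.s.}
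\end{aligned}
\end{equation}
It serves only to check that the counterexamples are admissible.

Section \ref{s2} states the theorem and Section \ref{s3} relates the argument
to earlier work. The proof occupies Section \ref{s4}, with the examples
verified in a brief Appendix.

\section{Stability}\label{s2}

Fix $L\in\{0,\infty\}$, and read $1/0=\infty$ and $1/\infty=0$. As in
\cite{GM}, the \emph{standing assumption} is that $0$ is regular for
$(0,\infty)$ if $L=0$, and that $\limsup_{t\to\infty}X_t=\infty$ a.s.\ if
$L=\infty$. For $x>0$ let $\pibar^+(x)=\Pi((x,\infty))$,
$\pibar^-(x)=\Pi((-\infty,-x))$, $\pibar=\pibar^++\pibar^-$, and
\[
A(x)=\gamma+\pibar^+(1)-\pibar^-(1)
+\int_1^x\left(\pibar^+(y)-\pibar^-(y)\right)\rmd y .
\]
For a constant $c\in[0,\infty]$, the conditions to be compared are
\begin{gather}
\frac{\tau_u}{u}\topr\frac1c,\quad\text{as }u\to L;\label{c1}\\
\lim_{x\to1/L}\frac{\kappa(x,0)}{\kappa(x,\xi x)}=\frac1{1+\xi c},
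\quad\text{for every }\xi>0;\label{c2}\\
\frac{\Xbar_t}{t}\topr c,\quad\text{as }t\to L;\label{c3}\\
\frac{X_t}{t}\topr c,\quad\text{as }t\to L;\label{c4}\\
x\pibar(x)\to0\ \text{ and }\ A(x)\to c\ \text{ as }x\to L,
\quad\text{and }\sigma^2=0\text{ if }L=0.\label{c5}
\end{gather}

\begin{thm}[Stability in Probability]\label{main}
Let $L=0$ or $L=\infty$.

\noindent{\rm(a)} For $0<c<\infty$, all of \eqref{c1}--\eqref{c5} are
equivalent.

\noindent{\rm(b)} For $c=0$, conditions \eqref{c1}--\eqref{c3} are
equivalent, and so are \eqref{c4} and \eqref{c5}. The second group implies
the first. The reverse implication fails, for each value of $L$.

\noindent{\rm(c)} For $c=\infty$, conditions \eqref{c1}--\eqref{c3} are
equivalent and follow from \eqref{c4}. The reverse implication fails, for
each value of $L$.
\end{thm}

\begin{rem}\label{corr}
This is Theorem 2.1 of \cite{GM}, with one necessary correction. For $c=0$
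and $L=\infty$ it is asserted there that \eqref{c3} implies \eqref{c4}, and
the proof treats this as obvious. Lemma \ref{ex}(i) below gives a process
with $\limsup_{t\to\infty}X_t=\infty$ a.s.\ for which $\Xbar_t/t\topr0$ but
$X_t/t\topr-\infty$. The implication is valid if $E|X_1|<\infty$. In that
case $X_t/t\to EX_1$ a.s., the standing assumption gives $EX_1\ge0$, and
\eqref{c3} gives $EX_1\le0$.
\end{rem}

\section{Concluding Remarks}\label{s3}

The proof in \cite{GM} links \eqref{c1} and \eqref{c2} through a
five-parameter transform identity and a Helly selection argument. It quotes
the equivalence of \eqref{c4} and \eqref{c5} from Doney and Maller
\cite{DM}, and passes from \eqref{c5} to \eqref{c3} by separating small and
large jumps and applying Doob's inequality. The sequel \cite{GM2} allows
general norming functions. Its Lemma 2.1 uses the same decomposition,
together with the convergence criteria for infinitely divisible laws, and its
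Proposition 2.2 appeals to Skorohod's functional limit theorem. None of these
tools is used below, and the equivalence from \cite{DM} is proved directly.

Several ideas are borrowed. Identity \eqref{tail} is standard. Inequality
\eqref{ott} is Ottaviani's first passage argument (compare Willekens
\cite{W}), run at an exponential time so that no uniformity over the
remaining time is needed. The doubling identity in Step 3 is taken from
\cite{GM}, where the method is credited to \cite{KM}; only the deduction from
it has been shortened. Step 4 uses the classical device of averaging a
characteristic exponent near the origin, applied to the truncated second
moment that appears in \cite{DM} and \cite{GM2}.

For $c=\infty$, the counterexamples in \cite{GM} rest on a random walk
constructed in \cite{KM}, on the theory of negative relative stability and
regular variation, and on a discretisation. They have the additional feature
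that $X_t/t\topr-\infty$, and the example there for $c=L=0$ has
$X_t/t\topr-1$. The theorem does not assert these features, and we do not
reproduce them. Our example for $c=0$ exploits a known property of the
asymmetric Cauchy case, namely that a process may diverge in probability and
still oscillate. See Berger \cite[Section 3]{Berger} for random walks.

\section{Proofs for Section \ref{s2}}\label{s4}

\noindent{\bf Proof of Theorem \ref{main}.}
All limits in $t$ or $u$ are taken at $L$, and convergence in distribution is
on the extended real line. Set
\[
M_t=\frac{\Xbar_{t\eta}}{t},\qquad Y_t=\frac{X_{t\eta}}{t}.
\]
For every $c\in[0,\infty]$, the variable $c\eta$ has no atom in $(0,\infty)$,
and $P(c\eta>a)=e^{-a/c}$ for $0<a<\infty$.

\medskip\noindent
{\it Step 1. For $c\in[0,\infty]$, each of \eqref{c1}--\eqref{c3} is
equivalent to}
\begin{equation}\label{hub}
M_t\todr c\eta .
\end{equation}
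By \eqref{WH}, $Ee^{-\xi M_t}=\kappa(1/t,0)/\kappa(1/t,\xi/t)$, while
$Ee^{-\xi c\eta}=1/(1+\xi c)$. So \eqref{c2} is equivalent to \eqref{hub}, by
the continuity theorem for Laplace transforms.

For the other two conditions we use the inclusions
\begin{equation}\label{inv}
\{\tau_u<t\}\subseteq\{\Xbar_t>u\}\subseteq\{\tau_u\le t\}.
\end{equation}
Since $\eta$ has a density and is independent of $X$, they give, for $a>0$,
\begin{equation}\label{tail}
P(M_{u/a}>a)=P(\Xbar_{u\eta/a}>u)=P(\tau_u<u\eta/a)=Ee^{-a\tau_u/u}.
\end{equation}
Under \eqref{hub} the left side tends to $e^{-a/c}$, and \eqref{c1} follows.
Under \eqref{c1} we have $\tau_{at}/t\topr a/c$, so by \eqref{inv},
$P(\Xbar_t>at)$ tends to $1$ if $0<a<c$ and to $0$ if $c<a<\infty$. This is
\eqref{c3}. Under \eqref{c3} we have $\Xbar_{ts}/t\topr cs$ for each $s>0$,
and conditioning on $\eta=s$ gives \eqref{hub}.

\medskip\noindent
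{\it Step 2. For $c\in[0,\infty]$, \eqref{c4} implies \eqref{hub}.}
Let $0<\veps<a$. The event $\{M_t>a\}$ coincides a.s.\ with
$\{\tau_{at}<t\eta\}$, and on it $X_{\tau_{at}}\ge at$. Given this event,
$X_{t\eta}-X_{\tau_{at}}$ has the unconditional law of $X_{t\eta}$, by the
strong Markov property and the lack of memory of $\eta$. Hence
\begin{equation}\label{ott}
P(M_t>a)\,P(Y_t>-\veps)\le P(Y_t>a-\veps).
\end{equation}
By conditioning on $\eta$, \eqref{c4} gives $Y_t\todr c\eta$, and in
particular $P(Y_t>-\veps)\to1$. Using $Y_t\le M_t$ and \eqref{ott}, we obtain
\[
e^{-a/c}\le\liminf P(M_t>a)\le\limsup P(M_t>a)\le e^{-(a-\veps)/c}.
\]
Letting $\veps\downarrow0$ proves \eqref{hub}.

\medskip\noindent
{\it Step 3. For $0<c<\infty$, \eqref{c3} implies \eqref{c4}.}
We have
\[
\Xbar_{2t}=\max\left(\Xbar_t,\ X_t+\Xbar'_t\right),\qquad\text{where }\
\Xbar'_t:=\sup_{0\le s\le t}(X_{t+s}-X_t)\eqdr\Xbar_t .
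\]
As $2c>c$, \eqref{c3} shows that $\Xbar_{2t}>\Xbar_t$ with probability
tending to 1. On that event $X_t/t$ equals $\Xbar_{2t}/t-\Xbar'_t/t$, which
tends in probability to $2c-c=c$.

\medskip\noindent
{\it Step 4. For finite $c$, \eqref{c4} is equivalent to \eqref{c5}.}
Let $\chi(z)=\max(-1,\min(z,1))$. By Fubini's theorem,
\begin{align*}
A(t)&=\gamma+\int_\R\left(t\chi(y/t)-y\mathbf 1_{\{|y|\le1\}}\right)\Pi(\rmd y),\\
h(t)&:=\frac{\sigma^2}{t}+t\int_\R\chi(y/t)^2\,\Pi(\rmd y)
=\frac{\sigma^2}{t}+\frac2t\int_0^ty\pibar(y)\,\rmd y .
\end{align*}
The definition gives $h(t)\ge\sigma^2/t+t\pibar(t)$. Also, if $y\pibar(y)\to0$
as $y\to L$, then so does its average over $(0,t)$, which is always finite.
Therefore \eqref{c5} says exactly that $h(t)\to0$ and $A(t)\to c$.

The characteristic exponent of $X_t/t-A(t)$ is
\[
t\Psi(\theta/t)-\rmi\theta A(t)=-\frac{\sigma^2\theta^2}{2t}
+t\int_\R\left(e^{\rmi\theta y/t}-1-\rmi\theta\chi(y/t)\right)\Pi(\rmd y).
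\]
Since $|e^{\rmi\theta z}-1-\rmi\theta\chi(z)|\le(3+\theta^2)\chi(z)^2$, its
modulus is at most $(3+\theta^2)h(t)$. Thus
\begin{equation}\label{centre}
h(t)\to0\quad\Longrightarrow\quad \frac{X_t}{t}-A(t)\topr0,
\end{equation}
and \eqref{c5} implies \eqref{c4}.

Conversely, under \eqref{c4} the characteristic functions
$e^{t\Psi(\theta/t)}$ converge to $e^{\rmi\theta c}$ uniformly for
$\theta\in[0,1]$. Hence $t\operatorname{Re}\Psi(\theta/t)\to0$ uniformly
there. Since $1-z^{-1}\sin z\ge\chi(z)^2/7$,
\[
\frac{h(t)}7\le\frac{\sigma^2}{6t}
+t\int_\R\left(1-\frac{\sin(y/t)}{y/t}\right)\Pi(\rmd y)
=-\int_0^1t\operatorname{Re}\Psi(\theta/t)\,\rmd\theta\to0 .
\]
Now \eqref{centre} and \eqref{c4} give $A(t)\to c$, so \eqref{c5} holds.

\medskip
Steps 1--4 establish every implication in the theorem. The two statements of
failure, in (b) and (c), are supplied by the next lemma, which is proved in
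the Appendix. \hfill$\square$

\begin{lem}[Stable Counterexamples]\label{ex}
For each $L\in\{0,\infty\}$, each of the following occurs, as $t\to L$, for
some stable process which has $\Pi\ne0$ and satisfies the standing
assumption:

\noindent{\rm(i)} $\Xbar_t/t\topr0$ and $X_t/t\topr-\infty$;

\noindent{\rm(ii)} $\Xbar_t/t\topr\infty$, while $P(X_t>0)=1/2$ for all $t>0$.
\end{lem}

\section*{Appendix}

\noindent{\bf Proof of Lemma \ref{ex}.}
(i) Let $X$ be the asymmetric Cauchy process with $\gamma=\sigma^2=0$ and
\[
\Pi(\rmd y)=\left(p\mathbf 1_{\{y>0\}}+q\mathbf 1_{\{y<0\}}\right)\frac{\rmd y}{y^2}.
\]
If $L=0$, take $(p,q)=(2,1)$ and $I=(0,1)$. If $L=\infty$, take $(p,q)=(1,2)$
and $I=(1,\infty)$. For $t\in I$, the substitution $y=tz$ gives
\begin{align*}
t\Psi(\theta/t)-\Psi(\theta)
&=\rmi\theta\int_\R z\left(\mathbf 1_{\{|z|\le1\}}-\mathbf 1_{\{|z|\le1/t\}}\right)\Pi(\rmd z)\\
&=\rmi\theta(p-q)\log t=-\rmi\theta|\log t| .
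\end{align*}
So the L\'evy processes $(X_{st}/t)_{s\ge0}$ and $(X_s-s|\log t|)_{s\ge0}$
have the same law. In particular $X_t/t\eqdr X_1-|\log t|\to-\infty$. Also,
for $0<\delta<1$,
\[
0\le\frac{\Xbar_t}{t}\eqdr\sup_{0\le s\le1}\left(X_s-s|\log t|\right)
\le\max\left(\Xbar_\delta,\ \Xbar_1-\delta|\log t|\right).
\]
The right side tends to $\Xbar_\delta$ as $t\to L$, and $\Xbar_\delta\to0$
a.s.\ as $\delta\downarrow0$. Hence $\Xbar_t/t\topr0$. Finally, putting
$r=|\log t|$,
\[
\int_IP(X_t>0)\frac{\rmd t}{t}=\int_0^\infty P(X_1>r)\,\rmd r=EX_1^+=\infty .
\]
For the last equality, note that the sum of the jumps exceeding 1 during
$[0,1]$ has mean $\int_1^\infty y\,\Pi(\rmd y)=\infty$ and is independent of
the rest of $X_1$. The standing assumption follows from \eqref{Rog}.

\smallskip
(ii) Let $X$ be symmetric stable, of index $\alpha=3/2$ if $L=0$ and
$\alpha=1/2$ if $L=\infty$. Then $P(X_t>0)=1/2$ for all $t>0$, so both
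conclusions of \eqref{Rog} hold. In particular $\Xbar_1>0$ a.s. By scaling,
$\Xbar_t/t\eqdr t^{1/\alpha-1}\Xbar_1\to\infty$ as $t\to L$.
\hfill$\square$

\begin{thebibliography}{9}

\bibitem{Berger} Berger, Q. (2019). Notes on random walks in the Cauchy
domain of attraction. {\it Probab. Theory Relat. Fields} {\bf 175}, 1--44.
arXiv:1706.07924.

\bibitem{Bert} Bertoin, J. (1996). {\it L\'evy Processes}. Cambridge
University Press.

\bibitem{DM} Doney, R. A. and Maller, R. A. (2002). Stability and attraction
to normality for L\'evy processes at zero and at infinity. {\it J. Theoret.
Probab.} {\bf 15}, 751--792.

\bibitem{GM} Griffin, P. S. and Maller, R. A. (2011). Stability of the exit
time for L\'evy processes. {\it Adv. Appl. Probab.} {\bf 43}, 712--734.
Statements are cited from arXiv:1106.5389.

\bibitem{GM2} Griffin, P. S. and Maller, R. A. (2013). Small and large time
stability of the time taken for a L\'evy process to cross curved boundaries.
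{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 49}, 208--235.
arXiv:1110.3064.

\bibitem{KM} Kesten, H. and Maller, R. A. (1999). Stability and other limit
laws for exit times of random walks from a strip or a halfplane. {\it Ann.
Inst. H. Poincar\'e Probab. Statist.} {\bf 35}, 685--734.

\bibitem{Kyp} Kyprianou, A. E. (2006). {\it Introductory Lectures on
Fluctuations of L\'evy Processes with Applications}. Springer, Berlin.

\bibitem{Sato} Sato, K. (1999). {\it L\'evy Processes and Infinitely
Divisible Distributions}. Cambridge University Press.

\bibitem{W} Willekens, E. (1987). On the supremum of an infinitely divisible
process. {\it Stochastic Process. Appl.} {\bf 26}, 173--175.

\end{thebibliography}
\end{document}
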